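# A short proof of the heavy-traffic formula for MaxWeight without complete resource pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurtado-Lange and Maguluri computed the heavy-traffic limit of certain linear combinations of mean queue lengths in a generalized switch under MaxWeight, without assuming complete resource pooling. We give a short, self-contained proof. It uses no cone projection, no Hajek-type drift theorem and no separate integrability argument. These are replaced by one elementary tail bound for the difference between the weight that can be served and the weight that arrives. The proof gives the best known error term, $O(\log(1/\varepsilon))$, at no extra cost. A two-queue example shows that this order cannot be improved.

## 1. The model and the theorem

We use the model of [6]. There are $n$ queues operating in discrete time. In each slot a channel state $M$ is drawn from a finite set, with $\mathbb P(M=m)=\psi_m>0$. The schedules available in state $m$ form a finite set $S_m\subset\mathbb R^n_+$, which is closed under setting a coordinate to zero. The capacity region is the polytope

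$$
\mathcal C=\sum_m\psi_m\operatorname{conv}S_m=\{x\ge 0:\ \langle c_\ell,x\rangle\le b_\ell,\ \ \ell=1,\dots,L\},
$$

where $c_\ell\ge0$ and $b_\ell>0$.

Fix a boundary point $\nu$ of $\mathcal C$, and put $\lambda=(1-\varepsilon)\nu$ for $\varepsilon\in(0,1)$. As in [6], $\lambda$ lies in the interior of $\mathcal C$. Equivalently, every coordinate of $\nu$ is positive (see Remark 1).

The arrival vector $a\ge0$ has mean $\lambda$ and covariance matrix $\Sigma_a^{(\varepsilon)}$. Its coordinates may be correlated. All coordinates of arrivals and schedules are at most a constant $A$, independent of $\varepsilon$.

Let $q\in\mathbb R^n_+$ be the queue-length vector at the start of a slot. The state $M$ is independent of $q$. MaxWeight chooses a schedule $s\in S_M$ maximizing $\langle q,s\rangle$, with any tie-breaking rule. Then $a$ is drawn independently of $(q,M,s)$, and the next queue-length vector is

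$$
q'=(q+a-s)_+=q+a-s+u .
$$

The positive part is taken coordinatewise, and $u$ is the unused service. Thus $0\le u\le s$, and $u_i>0$ implies $q_i<s_i\le A$. Throughout, the system is in steady state, so $q'$ and $q$ have the same law. We assume nothing about the moments of $q$.

The constraints that are tight at $\nu$, and the face they define, are

$$
P=\{\ell:\langle c_\ell,\nu\rangle=b_\ell\},\qquad F=\{w\in\mathcal C:\langle c_\ell,w\rangle=b_\ell\ \text{ for all }\ell\in P\}.
$$

Choose $\tilde P\subset P$ so that $(c_\ell)_{\ell\in\tilde P}$ is a basis of $\operatorname{span}\{c_\ell:\ell\in P\}$, and let $C$ be the matrix with these columns. The orthogonal projection onto this span is $H=C(C^TC)^{-1}C^T$. Finally, put $B_\ell=\max_{x\in S_M}\langle c_\ell,x\rangle$, and let $\Sigma_B$ be the covariance matrix of $B=(B_\ell)_{\ell\in\tilde P}$.

**Theorem.** *There is a constant $K$, depending only on the switch, $\nu$ and $A$, such that for all $\varepsilon\in(0,1)$ and $w\in F$,*

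$$
\left|\,\mathbb E\langle q,w\rangle-\frac{\operatorname{tr}\big(H\Sigma_a^{(\varepsilon)}\big)+\operatorname{tr}\big((C^TC)^{-1}\Sigma_B\big)}{2\varepsilon}\,\right|\le K\log\frac2\varepsilon. \tag{1}
$$

*In particular, if $\Sigma_a^{(\varepsilon)}\to\Sigma_a$ as $\varepsilon\downarrow0$, then*

$$
\lim_{\varepsilon\downarrow0}\varepsilon\,\mathbb E\langle q,w\rangle=\tfrac12\operatorname{tr}(H\Sigma_a)+\tfrac12\operatorname{tr}\big((C^TC)^{-1}\Sigma_B\big).
$$

In [6] the traces are written as Hadamard products, using $\mathbf 1^T(X\circ\Sigma)\mathbf 1=\operatorname{tr}(X\Sigma)$ for symmetric $\Sigma$.

## 2. Previous work and what is new

MaxWeight is due to Tassiulas and Ephremides [11]. Stolyar [10] introduced the generalized switch and analyzed it under complete resource pooling, the case $|P|=1$. Eryilmaz and Srikant [3] treated that case in steady state by extending Kingman's drift argument [8]. Maguluri and Srikant [9] handled the input-queued switch, where resource pooling fails.

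The general formula is Theorem 1 of Hurtado-Lange and Maguluri [6], stated there with error $o(1/\varepsilon)$. Hurtado-Lange, Varma and Maguluri [7] refined that proof to obtain error $O(\log(1/\varepsilon))$. To my knowledge, [6] gives the simplest previous proof of the general formula, and [7] gives the best previous error bound.

**The main contribution here is a simpler proof of both results.** The earlier argument has the following parts.

1. It proves state space collapse onto the cone generated by $\{c_\ell:\ell\in P\}$. To do so, it compares the drifts of two quadratic functions, deduces a drift bound for the distance to the cone, and invokes Hajek's theorem [4].
2. It needs a separate argument that $\mathbb E\|q\|^2<\infty$.
3. It shows that, in each channel state, the schedule misses each tight constraint with probability $O(\varepsilon)$. It then bounds the mean unused service.
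4. It splits the drift of $\|Hq\|^2$ into four terms and estimates each.
5. For the logarithmic error, [7] also tracks the constants in all moments of the distance to the cone, and applies Hölder's inequality with exponent $\log(1/\varepsilon)$.

We work instead with one scalar function, the *gap*

$$
f(y)=\max_{x\in\mathcal C}\langle y,x-\lambda\rangle,\qquad y\in\mathbb R^n_+ .
$$

Lemma 1 shows that $f(q)$ has a geometric tail, with constants depending only on $n$ and $A$. Its proof involves no facets and no smallness of $\varepsilon$. This lemma replaces parts 1, 2 and 5. Lemma 2 is a pointwise inequality that treats suboptimal schedules and unused service together. It replaces part 3 and leaves a single error term in part 4.

Section 4 adds a matching lower bound on the error, which I believe is also new.

**Borrowed ideas.** The test function $\|Hq\|^2$ comes from [3, 9, 6]. Splitting $\nu$ over the channel states, and exploiting the finiteness of the schedule sets, follow [3, 6]. The view of MaxWeight as a stochastic subgradient method is well known. Huang and Neely [5] use it to prove exponential attraction to a dual optimum under a local polyhedral condition. Lemma 1 applies the standard one-step inequality of that method to every sublevel set of $f$. Distances to sublevel intervals appear in the one-dimensional last-iterate analysis of [1], and a level-by-level tail recursion appears in [2]. No result from these papers is needed below.

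## 3. Proof of the theorem

We write $X\lesssim Y$ if $X\le KY$ for a deterministic constant $K$ depending only on the switch, $\nu$ and $A$.

### Step 1. The gap has a geometric tail

Put $D=nA^2$. Arrivals, schedules and points of $\mathcal C$ all lie in the cube $[0,A]^n$, whose diameter is $\sqrt D$. The function $f$ is nonnegative, convex and $\sqrt D$-Lipschitz. Since $\|q'-q\|\le\|a-s\|\le\sqrt D$, we have

$$
f(q')\le f(q)+D. \tag{2}
$$

**Lemma 1.** *For every integer $k\ge0$, $\ \mathbb E\big(f(q)-2kD\big)_+\le 2^{-k-1}D$.*

*Proof.* Fix $R\ge0$. The set $G=\{y\ge0:f(y)\le R\}$ is closed, convex and contains $0$. Let $V(x)=\operatorname{dist}(x,G)^2$, and let $y$ be the point of $G$ nearest to $q$. Since $y\ge0$, taking positive parts cannot increase the distance to $y$. Hence

$$
V(q')\le\|q+a-s-y\|^2\le V(q)+D-2\langle q-y,\,s-a\rangle .
$$

MaxWeight maximizes $\langle q,\cdot\rangle$ in every channel state. Therefore $\mu=\mathbb E[s\mid q]$ lies in $\mathcal C$ and maximizes $\langle q,\cdot\rangle$ over $\mathcal C$. It follows that

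$$
\langle q-y,\,\mu-\lambda\rangle\ \ge\ f(q)-f(y)\ \ge\ (f(q)-R)_+ ,
$$

where the last step uses $f(y)\le R$, and $y=q$ when $f(q)\le R$. Moreover, if $f(q)\le R-D$, then $V(q')=V(q)=0$ by (2). Thus

$$
\mathbb E[V(q')-V(q)\mid q]\le D\,\mathbf 1\{f(q)>R-D\}-2(f(q)-R)_+ . \tag{3}
$$

For any $N>0$, stationarity gives

$$
0=\mathbb E\big[\min(V(q'),N)-\min(V(q),N)\big]\le\mathbb E\big[(V(q')-V(q))\,\mathbf 1\{V(q)<N\}\big].
$$

Both integrands are bounded, and the inequality holds pointwise. Insert (3) and let $N\to\infty$, using monotone convergence. With $\varphi(R)=\mathbb E(f(q)-R)_+$, we obtain

$$
2\varphi(R)\le D\,\mathbb P\big(f(q)>R-D\big).
$$

In particular, $\varphi(0)\le D/2$. For $R\ge2D$, Markov's inequality bounds the right side by $\varphi(R-2D)$. So $\varphi$ at least halves whenever $R$ increases by $2D$. ∎

### Step 2. The gap controls the effect of lost service

Write $\nu=\sum_m\psi_m\nu^m$ with fixed vectors $\nu^m\in\operatorname{conv}S_m$. Replacing one $\nu^m$ in this sum by a schedule shows that

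$$
\nu+\psi_m(x-\nu^m)\in\mathcal C\qquad\text{for all }x\in S_m. \tag{4}
$$

Applying a constraint that is tight at $\nu$ gives

$$
\langle c_\ell,\nu^m-x\rangle\ge0\qquad\text{for all }\ell\in P,\ x\in S_m. \tag{5}
$$

Since $\nu^m\in\operatorname{conv}S_m$, this also shows that $C^T\nu^M=B$.

Split the increment of the queue as

$$
q'=q+\xi+z,\qquad \xi=a-\nu^M,\qquad z=\nu^M-s+u .
$$

Both $\xi$ and $z$ are bounded. The noise $\xi$ is independent of $q$ and has mean $-\varepsilon\nu$. We measure the lost service $z$ by the scalar

$$
Y=\langle c,z\rangle,\qquad\text{where }c=\sum_{\ell\in P}c_\ell .
$$

By (5) and $c_\ell\ge 0$, we have $0\le Y\lesssim1$.

**Lemma 2.** *Almost surely,*

$$
\|q-Hq\|\lesssim f(q)\qquad\text{and}\qquad\|Hz\|+|\langle Hq,z\rangle|\lesssim(1+f(q))\,Y .
$$

*Proof.* Since $q\ge0$ and $\lambda\le\nu$, the definition of $f$ gives

$$
\langle q,d\rangle\le f(q)\qquad\text{whenever }\nu+d\in\mathcal C. \tag{6}
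$$

There is a $\delta>0$ such that $\nu+d\in\mathcal C$ whenever $Hd=0$ and $\|d\|\le\delta$. Indeed, such a $d$ does not affect the constraints in $P$, and all other constraints, including $x\ge0$, are strict at $\nu$. If $q\ne Hq$, take $d$ of length $\delta$ in the direction of $q-Hq$. Then (6) gives $\delta\|q-Hq\|\le f(q)$, which is the first claim.

For the second claim, write

$$
z=(\nu^M-s)+\sum_{i:\,u_i>0}u_ie_i , \tag{7}
$$

where the $e_i$ are the coordinate vectors. Let $d$ be any of the vectors $\nu^M-s$ or $e_i$ that occur in (7). In the first case, MaxWeight, (4) and (6) give $0\le\langle q,s-\nu^M\rangle\le f(q)/\psi_M$. In the second case, $u_i>0$ gives $0\le\langle q,e_i\rangle\le A$. So in both cases, by the first claim,

$$
\|Hd\|+|\langle Hq,d\rangle|\ \le\ \|d\|+|\langle q,d\rangle|+\|q-Hq\|\,\|d\|\ \lesssim\ 1+f(q).
$$

In both cases we also have $\langle c_\ell,d\rangle\ge0$ for every $\ell\in P$. If $\langle c,d\rangle=0$, then all these numbers vanish, so $Hd=0$ and the left side above is zero. Otherwise $\langle c,d\rangle$ is at least a positive constant, because $d$ ranges over a fixed finite set. Either way,

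$$
\|Hd\|+|\langle Hq,d\rangle|\lesssim(1+f(q))\,\langle c,d\rangle .
$$

Add these inequalities with the positive coefficients in (7), and use the triangle inequality. ∎

### Step 3. Two stationarity identities

We have $\varepsilon\langle q,\nu\rangle\le f(q)$, and all coordinates of $\nu$ are positive. So Lemma 1 shows that $\mathbb E\|q\|^2<\infty$.

The first identity is $\mathbb E\langle c,q'\rangle=\mathbb E\langle c,q\rangle$. It says that

$$
\mathbb EY=\varepsilon\langle c,\nu\rangle .
$$

Take $k=\lceil\log_2(1/\varepsilon)\rceil$ in Lemma 1. Since $0\le Y\lesssim1$,

$$
\mathbb E[(1+f(q))Y]\le(1+2kD)\,\mathbb EY+\mathbb E\big[(f(q)-2kD)_+\,Y\big]\lesssim\varepsilon\log\frac2\varepsilon . \tag{8}
$$

The second identity is $\mathbb E\|Hq'\|^2=\mathbb E\|Hq\|^2$. Expanding the square gives

$$
\|Hq'\|^2-\|Hq\|^2=2\langle Hq,\xi\rangle+\|H\xi\|^2+\big[\,2\langle Hq,z\rangle+\langle Hz,2\xi+z\rangle\,\big].
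$$

The first term on the right has mean $-2\varepsilon\,\mathbb E\langle Hq,\nu\rangle$. By Lemma 2, the bracket has absolute value $\lesssim(1+f(q))Y$. Therefore (8) yields

$$
\Big|\,2\varepsilon\,\mathbb E\langle Hq,\nu\rangle-\mathbb E\|H\xi\|^2\,\Big|\lesssim\varepsilon\log\frac2\varepsilon . \tag{9}
$$

It remains to identify the two terms in (9). Since $a$ and $M$ are independent and $C^T\nu^M=B$,

$$
\begin{aligned}
\mathbb E\|H\xi\|^2&=\operatorname{tr}\big(H\Sigma_a^{(\varepsilon)}\big)+\operatorname{tr}\big(H\operatorname{Cov}(\nu^M)\big)+\varepsilon^2\|H\nu\|^2\\
&=\operatorname{tr}\big(H\Sigma_a^{(\varepsilon)}\big)+\operatorname{tr}\big((C^TC)^{-1}\Sigma_B\big)+\varepsilon^2\|H\nu\|^2 .
\end{aligned}
$$

For $w\in F$ we have $C^Tw=C^T\nu$, and hence $Hw=H\nu$. By Lemma 2, and Lemma 1 with $k=0$,

$$
\big|\mathbb E\langle q,w\rangle-\mathbb E\langle Hq,\nu\rangle\big|=\big|\mathbb E\langle q-Hq,w\rangle\big|\lesssim\mathbb Ef(q)\le D/2 .
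$$

Substituting these two facts into (9) and dividing by $2\varepsilon$ proves (1). Multiplying (1) by $\varepsilon$ gives the limit. ∎

## 4. The logarithm cannot be removed

This section and the next are not needed for the proof above.

**Proposition.** *There is a two-queue switch, with a family of arrival laws as in Section 1, for which the left side of (1) with $w=\nu$ is at least $\log_8(1/\varepsilon)-6$ for all $\varepsilon\le1/64$.*

*Proof.* Take a single channel state. The schedules are $(3,1)$, $(1,3)$ and the vectors obtained from them by setting coordinates to zero. Then

$$
\mathcal C=\{x\ge0:\ x_1\le3,\ x_2\le3,\ x_1+x_2\le4\}.
$$

Take $\nu=(2,2)$. Let $a$ equal $(4,0)$ or $(0,4)$ with probability $(1-\varepsilon)/2$ each, and $(0,0)$ with probability $\varepsilon$. We consider the stationary chain on $\mathbb Z_+^2$. It exists by Foster's criterion, since (3) with $R=0$ bounds the drift of $\|q\|^2$ by $D-2\varepsilon\langle q,\nu\rangle$.

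Here $H$ projects onto the line through $(1,1)$, and $\Sigma_B=0$. The fraction in (1) is therefore

$$
\frac{\operatorname{Var}(a_1+a_2)}{4\varepsilon}=4(1-\varepsilon)\le4 .
$$

Put $W=q_1+q_2$ and $Z=4-s_1-s_2+u_1+u_2\ge0$. In one slot, $W$ changes by $a_1+a_2-4+Z$, which is at most $Z$. Stationarity gives $\mathbb EZ=4\varepsilon$.

Let $k\ge1$ be an integer. Suppose that $W<k$ and that the next $k$ arrival vectors all equal $(4,0)$. Queue 1 then grows by at least one in each slot, so afterwards $W\ge k$. Hence the values of $Z$ in these $k$ slots sum to at least one. This run of arrivals is independent of the initial state and has probability at least $4^{-k}$. Markov's inequality gives

$$
4^{-k}\,\mathbb P(W<k)\le4k\varepsilon,\qquad\text{so}\qquad\mathbb P(W<k)\le4\cdot8^k\varepsilon .
$$

For $k=\lfloor\log_8(1/\varepsilon)\rfloor-1$, the last bound is at most $1/2$. Thus $\mathbb E\langle q,\nu\rangle=2\,\mathbb EW\ge k\ge\log_8(1/\varepsilon)-2$. ∎

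In this example the variance of $a_1+a_2$ tends to zero, which the theorem allows. We make no claim about the best error term under additional nondegeneracy assumptions.

## 5. Two remarks

**Remark 1 (positivity of $\nu$).** The condition that $\lambda$ is interior cannot be dropped. Take the schedules $0,e_1,e_2$ and $\nu=(1,0)$, with $a_1\in\{0,2\}$ and $a_2=0$. Then $w=(0,1)$ lies in $F$ and $\langle q,w\rangle=0$ in steady state, whereas the formula would give the limit $1/4$. Queues with $\nu_i=0$ receive no jobs and should be deleted before $P$ and $H$ are formed.

**Remark 2 (collapse onto the cone).** We did not need the state space collapse result of [6, Proposition 2], but it follows from Lemma 1. Let $r$ be $q$ minus its projection onto the cone generated by $\{c_\ell:\ell\in P\}$. Then $\langle c_\ell,r\rangle\le0$ for $\ell\in P$, and $\langle q,r\rangle=\|r\|^2$. So, for a small fixed $\delta>0$, the point $\nu+\delta r/\|r\|$ lies in $\mathcal C$ whenever $r\neq0$. Now (6) gives $\delta\|r\|\le f(q)$. Every moment of $\|r\|$ is therefore bounded uniformly over $\varepsilon\in(0,1)$.
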